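\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ul}{\mathrm{ul}}

\title{Additive noise destroys the random attractor\\ exactly up to the threshold of linear stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a spatially constant additive noise collapses the random attractor of a parabolic equation of Swift-Hohenberg type on $\R^d$. There is an explicit exponent $\Lambda$ such that the attractor is a single point if $\Lambda\le0$ and infinite dimensional if $\Lambda>0$. The dimension, the order of the operator and the noise strength are arbitrary.

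For $\Lambda<0$ the whole phase space is attracted at the exact exponential rate $\Lambda$. For $\Lambda=0$ the probability that it is not close to a point at time $t$ is of exact order $t^{-1/2}$. If the constant mode is among the bifurcating ones, then arbitrarily small noise destroys the attractor.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a necessary and sufficient condition for stabilization by noise in a class of equations that has no comparison principle in general. We study
\begin{equation}\label{e:SPDE}
du=[Lu+\nu u+f(u)]\,dt+\sigma\,d\beta
\end{equation}
on $\R^d$, $d\ge1$, in a space of functions that need not decay. Here $L$ is a polynomial in the Laplacian whose spectrum has maximum $0$, and $f$ is a polynomial of odd degree at least three with negative leading coefficient. The noise is one real Brownian motion, and $\sigma>0$. The model case is the Swift-Hohenberg equation, with $L=-(1+\Delta)^2$ and $f(u)=-u^3$.

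Equation \eqref{e:SPDE} has exactly one spatially constant stationary solution $z$. The main theorem of Bianchi, Bl\"omker \& Yang \cite[Theorem 6.2]{BBY} gives a sufficient condition for the random attractor to be $\{z\}$. For the cubic it reads $\nu<\frac34\E z^2$. The linearization at $z$, however, has the growth rate
\[
\Lambda=\nu+\E f'(z),
\]
which for the cubic is negative in the four times larger range $\nu<3\E z^2$.

Our main result, Theorem \ref{thm:main}, shows that \emph{the random attractor is a single point if and only if $\Lambda\le0$}, and that it is infinite dimensional otherwise. We also find the speed of attraction, uniformly in space and over all initial conditions. For $\Lambda<0$ the exponential rate is exactly $\Lambda$. For $\Lambda=0$ attraction holds almost surely in the pull-back sense and fails almost surely forward in time, and the probability of a deviation at time $t$ is of exact order $t^{-1/2}$.

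This answers three questions left open in \cite{BBY}. For $L=-\Delta^2$, every $\sigma>0$ destroys the attractor, whatever $\nu$ is. Nonlinearities such as $\alpha u^2-u^3$ are covered. Finally, the equation is mixing whenever $\Lambda\le0$, and for Swift-Hohenberg close to bifurcation this condition is also necessary.

For order preserving systems, collapse of the attractor goes back to Crauel \& Flandoli \cite{CF98}. See Caraballo, Crauel, Langa \& Robinson \cite{CCLR} for the Chafee-Infante equation and Butkovsky \& Scheutzow \cite{BS} for degenerate noise. These methods do not apply to operators of higher order. Without an order, Flandoli, Gess \& Scheutzow \cite{FGS} obtain synchronization in probability from local stability, contraction on large sets and a transitivity property. Gess \& Tsatsoulis \cite{GT} carried this out for reaction-diffusion systems on the circle with space-time white noise.

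We borrow from \cite{FGS} the idea that a rare excursion of the noise contracts a large set, after which local stability takes over. Transitivity is not available here, since a periodic solution keeps its period. What replaces it is that the noise contracts all of $\R^d$ at the same moment.

The constants form an invariant subspace for \eqref{e:SPDE}. That the sign of a transverse Lyapunov exponent governs the dynamics near such a subspace is a known principle. See Coti Zelati \& Hairer \cite{CZH}, Bedrossian, Blumenthal \& Punshon-Smith \cite{BBP}, F\"oldes \& Stacy \cite{FS1,FS2} and Hairer \& Stacy \cite{HS}. That theory concerns single trajectories and invariant measures, whereas we have to control all initial conditions at once, for a linearization with continuous spectrum.

For a vanishing exponent, Cranston, Gess \& Scheutzow \cite{CGS} proved weak synchronization of isotropic flows, where the distance of two points is itself a diffusion. Nguyen \& Strickler \cite{NS} treated critical population models. Our argument at $\Lambda=0$ is closer to the theory of critical branching processes in random environment. There the order $t^{-1/2}$ goes back to Kozlov \cite{Koz}, and the change of measure we use is a standard tool \cite{AGKV}.

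The shift of the Swift-Hohenberg bifurcation by constant noise was observed by Hutt, Longtin \& Schimansky-Geier \cite{HLS}. Mohammed, Bl\"omker \& Klepel \cite{MBK} derived a modulation equation, valid for small noise on finite slow time-scales, which changes stability at $\nu=\frac32\sigma^2$. We prove stabilization for $\nu\le\frac32\sigma^2$ and all $\sigma$, and we show that the constant $\frac32$ is optimal. The criterion of \cite{BBY} reaches only the constant $\frac38$ for small noise, see Remark \ref{rem:constant}.

Section \ref{sec:SaE} contains the weighted estimates and Section \ref{sec:Set} the facts about $z$. We construct the attractor in Section \ref{sec:RA} and bound its size from below in Section \ref{sec:SoA}. The main theorem is stated and proved in Section \ref{sec:Stab}, which ends with the examples.

\section{Spaces and Estimates}\label{sec:SaE}

The following assumption is in force throughout.

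\begin{assumption}\label{a:main}
We have $L=-q(-\Delta)$, where $q$ is a real polynomial of degree $m\ge1$ with $\min_{[0,\infty)}q=0$. The real polynomial $f$ has odd degree $p\ge3$ and a negative leading coefficient. Moreover, $\nu\in\R$ and $\sigma>0$.
\end{assumption}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the pairing of $L^2(\R^d)$. Fix $\kappa>d$. Constants $c,C>0$ are deterministic, may change from line to line, and may depend on $d,\kappa,q,f,\nu,\sigma$. For $\ell\ge1$ and $y\in\R^d$ let
\[
h_{\ell,y}(x)=\big(1+|x-y|^2/\ell^2\big)^{-\kappa/4}.
\]
Direct differentiation shows that $h=h_{\ell,y}$ satisfies
\begin{equation}\label{e:weight}
|\partial^\alpha (h^{\pm1})|\le C_\alpha\,\ell^{-|\alpha|}h^{\pm1},
\qquad 0\le\partial_\ell h\le\frac{\kappa}{2\ell}\,h .
\end{equation}
The first lemma is a version of \cite[Lemma 2.1]{BBY} for general $L$. Weighted and uniformly local estimates of this kind are classical, see \cite{MS}.

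\begin{lemma}\label{lem:lin}
There are $\ell_0\ge1$ and $C$ such that for all $\ell\ge\ell_0$, $y\in\R^d$, $h=h_{\ell,y}$ and $hv\in H^m(\R^d)$
\[
\langle hLv,hv\rangle\le-\frac1\ell\|hv\|_{H^m}^2+\frac C\ell\|hv\|^2 .
\]
\end{lemma}

\begin{proof}
Put $w=hv$. By Leibniz' rule, $hLv=Lw+\sum_{|\alpha|<2m}b_\alpha\partial^\alpha w$, where each $b_\alpha$ is a linear combination of functions $h\,\partial^{\alpha'}(h^{-1})$ with $|\alpha'|\ge1$. By \eqref{e:weight} we have $\|b_\alpha\|_{C^m}\le C/\ell$. After integration by parts, the pairing of the sum with $w$ is thus at most $C_1\ell^{-1}\|w\|_{H^m}^2$.

The form $\mathcal E(w)=-\langle Lw,w\rangle$ is non-negative, and Plancherel's theorem gives $\|w\|_{H^m}^2\le C_2(\mathcal E(w)+\|w\|^2)$. Hence
\[
\langle hLv,hv\rangle+\frac1\ell\|w\|_{H^m}^2
\le-\mathcal E(w)+\frac{(C_1+1)C_2}{\ell}\big(\mathcal E(w)+\|w\|^2\big),
\]
and we take $\ell_0=\max\{1,(C_1+1)C_2\}$.
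\end{proof}

Let $\rho=h_{\ell_0,0}^2$, which is integrable. Our phase space is $L^2_\rho=L^2(\R^d,\rho\,dx)$, as in \cite{BBY}. Any other choice of $\ell$ and $y$ gives an equivalent norm. We write $\|v\|_{H^k_\rho}=\|\sqrt\rho\,v\|_{H^k}$. Distances will be measured in the stronger uniformly local norm
\[
\|v\|_\ul=\sup_{y\in\R^d}\|h_{\ell_0,y}v\| .
\]
It is equivalent to the supremum of $\|v\|_{L^2(Q)}$ over all unit cubes $Q$. From now on $\gamma=1/d$.

\begin{lemma}\label{lem:GN}
For $w\in H^1(\R^d)$ we have $\int_{\R^d}|v|^\gamma w^2\,dx\le C\|v\|_\ul^\gamma\|w\|_{H^1}\|w\|$.
\end{lemma}

\begin{proof}
Let $s=4/(2-\gamma)$, so that $d(\frac12-\frac1s)=\frac14$. On a unit cube $Q$ the inequalities of H\"older and Gagliardo-Nirenberg give
\[
\int_Q|v|^\gamma w^2\,dx\le\|v\|_{L^2(Q)}^\gamma\|w\|_{L^s(Q)}^2
\le C\|v\|_\ul^\gamma\|w\|_{H^1(Q)}\|w\|_{L^2(Q)} .
\]
Sum over a tiling of $\R^d$ and use Cauchy-Schwarz.
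\end{proof}

We need two bounds on the nonlinearity. The second one keeps the exact linear part. Its small exponent $\gamma$ is the reason why no relation between $d$, $m$ and $p$ is required.

\begin{lemma}\label{lem:nonlin}
For all $\zeta,v\in\R$
\begin{align}
(f(\zeta+v)-f(\zeta))v&\le(C-c\zeta^2-cv^2)v^2,\label{e:N1}\\
(f(\zeta+v)-f(\zeta))v&\le f'(\zeta)v^2+C(1+|\zeta|)^p|v|^{2+\gamma}.\label{e:N2}
\end{align}
\end{lemma}

\begin{proof}
The left hand side equals $v^2\int_0^1f'(\zeta+sv)\,ds$, and $f'(x)\le C-cx^2$. The form $\int_0^1(\zeta+sv)^2ds=\zeta^2+\zeta v+\frac13v^2$ is positive definite, which gives \eqref{e:N1}. For $|v|\le1$, \eqref{e:N2} follows from Taylor's formula and $|v|^3\le|v|^{2+\gamma}$. For $|v|\ge1$ it follows from \eqref{e:N1}, $|f'(\zeta)|\le C(1+|\zeta|)^p$ and $v^2\le|v|^{2+\gamma}$.
\end{proof}

\section{Setting}\label{sec:Set}

\subsection{Brownian driving system}

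We work on the two-sided Wiener space $(\Omega,\F,\PP)$, with $\beta(t)=\omega(t)$ and shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. The shifts preserve $\PP$, and $\theta_1$ is ergodic. The $\sigma$-algebra $\F_t$ is generated by the increments of $\beta$ before time $t$. For the language of random dynamical systems (RDS) we refer to \cite{Arn}.

\subsection{Stationary solution}

Spatially constant solutions of \eqref{e:SPDE} satisfy
\begin{equation}\label{e:SDE}
dz=b(z)\,dt+\sigma\,d\beta,\qquad b(\zeta)=(\nu-q(0))\zeta+f(\zeta).
\end{equation}
This diffusion is reversible with respect to its unique invariant law, which has the density
\[
\Pi(\zeta)=C\exp\Big(\frac2{\sigma^2}\int_0^\zeta b(x)\,dx\Big).
\]
The random attractor of \eqref{e:SDE} is a single $\F_0$-measurable point $z(\omega)$, by the argument of \cite{CF98}: it is an interval whose end points are ordered and both have the law $\Pi$. We write $z(t)=z(\theta_t\omega)$. This is a stationary, reversible Markov process with respect to $(\F_t)$. Define
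\[
a(t)=\nu+f'(z(t)),\qquad S(s,t)=\int_s^ta(r)\,dr,\qquad \Lambda=\E a(0).
\]

\begin{lemma}\label{lem:z}
\begin{enumerate}
\item[(a)] The variables $Z_k=\sup_{[k,k+1]}|z|$ are square integrable. Almost surely, as $t\to\infty$,
\begin{equation}\label{e:Birk}
z(\pm t)=o(t),\qquad S(0,t)=\Lambda t+o(t),\qquad S(-t,0)=\Lambda t+o(t).
\end{equation}
\item[(b)] There is $c_0>0$ such that $\PP(\theta_{s+1}^{-1}G\mid\F_s)\ge c_0\PP(G)$ for all $s$ and every event $G\subset\{|z(0)|\le1\}$ determined by $(z(t))_{t\ge0}$.
\item[(c)] For every $H>0$ we have $\PP\big(|z(0)|\le1,\ \int_0^1z^2dt\ge H\big)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $Z_0\le|z(0)|+\int_0^1|b(z)|\,dt+\sigma\sup_{[0,1]}|\beta|$, and $\Pi$ has all moments. Now \eqref{e:Birk} follows from the Borel-Cantelli lemma and Birkhoff's theorem.

(b) Start \eqref{e:SDE} at an arbitrary point. By It\^o's formula the second moment $Y(t)$ satisfies $Y'\le C-cY^2$, so $Y(\frac12)$ is bounded independently of the starting point. Thus at time $\frac12$ the solution lies in a fixed compact interval with probability at least $\frac12$. The transition density is continuous and strictly positive. Hence the law at time $1$ dominates $c_0\Pi(\zeta)\mathbf 1_{[-1,1]}(\zeta)\,d\zeta$, and the Markov property gives the claim.

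(c) By Girsanov's theorem, the law of $z$ on $[0,1]$ given $z(0)$ is equivalent to that of $z(0)+\sigma\beta$.
\end{proof}

\begin{lemma}\label{lem:Poisson}
Let $g$ be continuous with $|g(\zeta)|\le C(1+|\zeta|)^{p-1}$ and $\E g(z)=0$. Then there is $\psi\in C^2(\R)$ with $|\psi'(\zeta)|\le C/(1+|\zeta|)$ such that
\[
\int_0^tg(z)\,dr=M_t+\psi(z(0))-\psi(z(t)),\qquad M_t=\sigma\int_0^t\psi'(z)\,d\beta .
\]
In particular $\E\big(\int_0^tg(z)\,dr\big)^2\le C(1+t)$. If $g\not\equiv0$, then $\psi'\not\equiv0$.
\end{lemma}

\begin{proof}
Let $\psi(0)=0$ and $\psi'(\zeta)=\frac{2}{\sigma^2\Pi(\zeta)}\int_\zeta^\infty g\Pi\,dx$. Then $\frac{\sigma^2}2\psi''+b\psi'=-g$, and the identity is It\^o's formula. For large $\zeta$ and $x\ge\zeta$ we have $|g(x)|\le C|b(x)|/\zeta$ and $|b|\Pi=-\frac{\sigma^2}2\Pi'$. This gives $|\psi'(\zeta)|\le C/\zeta$. For $\zeta\to-\infty$ we argue in the same way, using $\int_\zeta^\infty g\Pi=-\int_{-\infty}^\zeta g\Pi$.
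\end{proof}

\subsection{Transformation to a random PDE}

The difference $v=u-z$ solves
\begin{equation}\label{e:RPDE}
\partial_tv=Lv+\nu v+f(z+v)-f(z).
\end{equation}
Fix a continuous path $z$. Up to adding a multiple of the identity, $-L$ is monotone and coercive on $H^m_\rho$ by Lemma \ref{lem:lin}, and the same holds for $v\mapsto f(z)-f(z+v)$ on $L^{p+1}_\rho=L^{p+1}(\rho\,dx)$. So the theory of monotone operators \cite[Chapter 2]{Lions} applies. For each initial time $s$ and each initial value in $L^2_\rho$ there is a unique weak solution
\[
v\in C([s,\infty),L^2_\rho)\cap L^2_{\rm loc}([s,\infty),H^m_\rho)\cap L^{p+1}_{\rm loc}([s,\infty),L^{p+1}_\rho),
\]
and it satisfies the energy identity. This identity holds with each of our weights, also if $\ell$ depends smoothly on time, because the quotient of two weights is bounded with bounded derivatives. Since $f'\le C$, any two solutions satisfy
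\begin{equation}\label{e:Lip}
\|v_1(t)-v_2(t)\|_{L^2_\rho}\le e^{C(t-s)}\|v_1(s)-v_2(s)\|_{L^2_\rho}.
\end{equation}

Setting $\phi(t,\omega,u_0)=z(t)+v(t)$ with $v(0)=u_0-z(0)$, we obtain the continuous RDS generated by \eqref{e:SPDE}. By uniqueness, applied to $u-\sigma\beta$, the map $\phi(t,\omega,\cdot)$ depends only on the restriction of $\beta$ to $[0,t]$. In particular \eqref{e:SPDE} defines a Feller semigroup on $L^2_\rho$.

The central quantity of this paper is
\[
R(s,t)=\sup_{u_0\in L^2_\rho}\|\phi(t-s,\theta_s\omega,u_0)-z(t)\|_\ul,\qquad s<t .
\]
It is the supremum of $\|v(t)\|_\ul$ over all solutions of \eqref{e:RPDE} started at time $s$. It is measurable, since $u_0$ and $y$ can be restricted to countable dense sets. By the cocycle property,
\begin{equation}\label{e:mono}
R(s,t)\text{ is non-decreasing in }s,\qquad R(s+r,t+r)=R(s,t)\circ\theta_r .
\end{equation}

\section{Random attractor for SPDE}\label{sec:RA}

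For the one-dimensional Swift-Hohenberg equation the attractor was constructed in \cite[Section 4]{BBY}. We need the general case, together with bounds that are uniform in space and in the initial condition.

\begin{lemma}\label{lem:global}
There is a deterministic $K_0$ such that every solution of \eqref{e:RPDE} started at time $s$ satisfies
\begin{equation}\label{e:absorb}
\|v(t)\|_\ul\le K_0\quad\text{and}\quad\int_t^{t+1}\|v\|_{H^1_\rho}^2dr\le C\qquad\text{for }t\ge s+1,
\end{equation}
as well as
\begin{equation}\label{e:push}
\|v(t)\|_\ul\le\|v(r)\|_\ul\exp\Big(\int_r^t(C-cz^2)\,d\tau\Big)\qquad\text{for }t\ge r\ge s .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=h_{\ell_0,y}$ and $w=hv$. By Cauchy-Schwarz, $\|w\|^4\le\|\rho\|_{L^1}\int h^2v^4dx$. Thus Lemma \ref{lem:lin} and \eqref{e:N1} yield, with constants independent of $y$,
\[
\frac12\frac d{dt}\|w\|^2+\frac1{\ell_0}\|w\|_{H^m}^2\le(C-cz^2)\|w\|^2-c\|w\|^4 .
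\]
Gr\"onwall's lemma gives \eqref{e:push}. Moreover $Y=\|w\|^2$ satisfies $Y'\le CY-cY^2$, so that $Y(t)\le C/c+1/(c(t-s))$. This is the first bound in \eqref{e:absorb}, and the second follows by integration in time.
\end{proof}

\begin{theorem}\label{thm:RA}
There is a deterministic compact set $\mathcal K\subset L^2_\rho$ such that $\phi(t,\omega,L^2_\rho)\subset z(t)+\mathcal K$ for all $t\ge2$. The set
\[
\A(\omega)=\bigcap_{t\ge0}\overline{\phi(t,\theta_{-t}\omega,L^2_\rho)}
\]
is a compact invariant random set which pull-back attracts all of $L^2_\rho$.
\end{theorem}

\begin{proof}
By \eqref{e:absorb}, for each solution started at time $0$ there is $r\in[t-1,t]$ with $\|v(r)\|_{H^1_\rho}\le C$. Hence $\|v(r,\cdot+y)-v(r)\|_{L^2_\rho}\le C|y|$ for $|y|\le1$. Translates of solutions are solutions, so by \eqref{e:Lip} the same bound, with a larger constant, holds at time $t$. The bound $\|v(t)\|_\ul\le K_0$ makes the tails of $\rho\,v(t)^2$ uniformly small. The Kolmogorov-Riesz theorem now gives $\mathcal K$.

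The sets in the intersection decrease in $t$ and are compact for $t\ge2$. Therefore they converge to $\A(\omega)$ in the Hausdorff distance. Invariance follows from compactness and the continuity of $\phi$, as in \cite{CF94}.
\end{proof}

As $\A$ is tempered and attracts every set, it is the tempered random attractor considered in \cite{BBY}. By its definition, it contains $z(0)+v(0)$ for every solution $v$ of \eqref{e:RPDE} on $(-\infty,0]$, and
\begin{equation}\label{e:ball}
z(\omega)\in\A(\omega)\subset\{u:\|u-z(\omega)\|_{L^2_\rho}\le R(-t,0)\}\qquad\text{for all }t>0 .
\end{equation}

\section{Size of the attractor}\label{sec:SoA}

All lower bounds on $R$ and $\A$ come from one Lyapunov-Perron construction. For deterministic equations on unbounded domains, unstable manifolds are a standard source of such bounds, see for instance \cite{EZ}.

For $\eta>0$ let $W_\eta$ be the Banach algebra of real functions $g(x)=\sum_{j\in\mathbb Z}g_je^{ij\eta x_1}$ with $\|g\|_W=\sum|g_j|<\infty$. It embeds continuously into $L^2_\rho$. Given $\mu\ge0$, let $P$ be the projection onto the finitely many modes with $q(j^2\eta^2)\le\mu$. For $-\infty\le s<t$ put
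\[
\chi(r)=e^{-S(r,t)+\mu(t-r)},\qquad
D_\mu(s,t)=\sup_{s<r\le t}\chi(r)+\int_s^t(1+|z(r)|)^p\chi(r)\,dr .
\]

\begin{lemma}\label{lem:LP}
There is $c_1>0$ with the following property. If $D=D_\mu(s,t)$ is finite, then for each $g\in PW_\eta$ with $\|g\|_W\le c_1/D$ there is a $W_\eta$-valued solution $v_g$ of \eqref{e:RPDE} on $[s,t]\cap\R$ with $Pv_g(t)=g$. The map $g\mapsto v_g(t)\in W_\eta$ is Lipschitz.
\end{lemma}

\begin{proof}
We have $\chi'=(a-\mu)\chi$ and $\chi(t)=1$. So $v=\chi\xi$ solves \eqref{e:RPDE} if
\[
\partial_r\xi=(L+\mu)\xi+\mathcal N(r,\xi),\qquad
\mathcal N(r,\xi)=\sum_{j=2}^p\frac{f^{(j)}(z(r))}{j!}\chi(r)^{j-1}\xi^j .
\]
Let $\varepsilon=c_1/D$ with $c_1\le\frac12$, so that $2\varepsilon\chi\le1$. On the ball of radius $2\varepsilon$ in $W_\eta$, the map $\mathcal N(r,\cdot)$ has Lipschitz constant at most $C\varepsilon(1+|z(r)|)^p\chi(r)$, and it vanishes at $0$. The integral of this constant over $(s,t)$ is at most $Cc_1$, and we choose $c_1$ such that $Cc_1\le\frac12$. Define
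\begin{align*}
(\mathcal T\xi)(r)=e^{(r-t)(L+\mu)}g&-\int_r^te^{(r-\tau)(L+\mu)}P\mathcal N(\tau,\xi(\tau))\,d\tau\\
&+\int_s^re^{(r-\tau)(L+\mu)}(1-P)\mathcal N(\tau,\xi(\tau))\,d\tau .
\end{align*}
All Fourier multipliers in this formula are bounded by one. Hence $\mathcal T$ maps the set of continuous paths with $\sup_r\|\xi(r)\|_W\le2\varepsilon$ into itself, and it contracts by the factor $\frac12$. The fixed point is Lipschitz in $g$ and satisfies $P\xi(t)=g$. Then $v_g=\chi\xi$ is a mild solution that is periodic in space and bounded on compact time intervals, and hence a weak solution.
\end{proof}

\begin{prop}\label{prop:lower}
There is $c_2>0$ such that $R(s,t)\ge c_2/D_0(s,t)$ for all real $s<t$.
\end{prop}

\begin{proof}
Choose $k_c\ge0$ with $q(k_c^2)=0$. Take $\eta=k_c$ if $k_c>0$, and $\eta=1$ otherwise. Apply Lemma \ref{lem:LP} with $\mu=0$ and $g=c_1D^{-1}\cos(k_cx_1)$. One Fourier coefficient of $v_g(t)$ is at least $c_1/(2D)$, and each of them is at most $C\|v_g(t)\|_\ul$ in modulus.
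\end{proof}

\begin{prop}\label{prop:dim}
If $\Lambda>0$, then almost surely $\A(\omega)$ contains homeomorphic copies of balls of every finite dimension.
\end{prop}

\begin{proof}
Take $\mu=\Lambda/2$. By \eqref{e:Birk}, $D_\mu(-\infty,0)$ is almost surely finite. For every $\eta>0$, the map $g\mapsto z(0)+v_g(0)$ is then a continuous injection of a compact ball of $PW_\eta$ into $\A(\omega)$. The set $\{k\in\R:q(k^2)\le\mu\}$ contains an interval, so $\dim PW_\eta\to\infty$ as $\eta\to0$.
\end{proof}

\section{Stabilization}\label{sec:Stab}

We can now state the main result. Recall that $\Lambda=\nu+\E f'(z)$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{a:main}, the random attractor of \eqref{e:SPDE} in $L^2_\rho$ is almost surely the single point $z$ if and only if $\Lambda\le0$. More precisely:
\begin{enumerate}
\item[(i)] If $\Lambda<0$, then almost surely
\[
\lim_{t\to\infty}\frac1t\log R(-t,0)=\lim_{t\to\infty}\frac1t\log R(0,t)=\Lambda .
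\]
\item[(ii)] If $\Lambda=0$, then almost surely $\lim_{t\to\infty}R(-t,0)=0$ and $\limsup_{t\to\infty}R(0,t)>0$. There is $\delta_0>0$ such that for every $\delta\in(0,\delta_0]$ and all $t\ge1$
\[
c\,t^{-1/2}\le\PP\big(R(0,t)\ge\delta\big)\le C_\delta\,t^{-1/2}.
\]
\item[(iii)] If $\Lambda>0$, then almost surely the attractor has infinite topological and Hausdorff dimension.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas about the following events. For $K\ge1$ and $T\in[1,\infty]$, let $G^\pm_{K,T}$ be the event that $|z(0)|\le1$ and
\[
|z(t)|\le K(1+t)^2,\qquad \pm S(0,t)\le K-t^{1/4}\qquad\text{for all finite }t\in[0,T].
\]

\subsection{Local stability}

With a fixed weight, Lemma \ref{lem:lin} loses a small exponential rate, which we cannot afford at $\Lambda=0$. We therefore let the weight spread out in time. Then the loss is only polynomial.

\begin{lemma}\label{lem:local}
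There is $N>0$, and for each $K$ there is $\varepsilon_K>0$ independent of $T$, such that on $G^+_{K,T}$ every solution of \eqref{e:RPDE} with $\|v(0)\|_\ul\le\varepsilon_K$ satisfies
\[
\|v(t)\|_\ul\le(1+t)^Ne^{1+S(0,t)}\|v(0)\|_\ul\qquad\text{for }0\le t\le T .
\]
\end{lemma}

\begin{proof}
Let $\ell=\ell_0+t$ and $w=h_{\ell,y}v$. We use \eqref{e:weight} for the time derivative of the weight, Lemma \ref{lem:lin} for $L$, and \eqref{e:N2} with Lemma \ref{lem:GN} for $f$. Together with Young's inequality this gives
\begin{align*}
\frac12\frac d{dt}\|w\|^2
&\le\Big(a+\frac C\ell\Big)\|w\|^2-\frac1\ell\|w\|_{H^1}^2+C(1+|z|)^p\|v\|_\ul^\gamma\|w\|_{H^1}\|w\|\\
&\le\Big(a+\frac N{1+t}+C(1+t)(1+|z|)^{2p}\|v\|_\ul^{2\gamma}\Big)\|w\|^2 .
\end{align*}
We apply Gr\"onwall's lemma, use $h_{\ell,y}\ge h_{\ell_0,y}$ and take the supremum over $y$. The result is
\begin{gather*}
\|v(t)\|_\ul\le(1+t)^Ne^{I(t)+S(0,t)}\|v(0)\|_\ul,\\
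I(t)=C\int_0^t(1+r)(1+|z|)^{2p}\|v\|_\ul^{2\gamma}\,dr .
\end{gather*}
By \eqref{e:push}, $I$ is finite and continuous. On $G^+_{K,T}$, if $t\le T$ and $I(t)\le1$, we can insert the first line into the second and obtain
\[
I(t)\le C_K\,\varepsilon_K^{2\gamma}\int_0^\infty(1+r)^{1+4p+2\gamma N}e^{-2\gamma r^{1/4}}dr .
\]
For small $\varepsilon_K$ this is at most $\frac12$. Hence $I$ does not reach $1$ on $[0,T]$.
\end{proof}

\subsection{Probability of a long stable period}

\begin{lemma}\label{lem:prob}
If $\Lambda<0$, then $\PP(G^+_{K,\infty})>0$ for some $K$. If $\Lambda=0$, then there are $K$ and $c>0$ such that $\PP(G^\pm_{K,T})\ge c\,T^{-1/2}$ for both signs and all $T\ge1$.
\end{lemma}

\begin{proof}
If $\Lambda<0$, then by \eqref{e:Birk} the events $G^+_{K,\infty}$ increase to $\{|z(0)|\le1\}$, up to a null set, as $K\to\infty$.

Let $\Lambda=0$ and fix a sign. We may assume that $T$ is an integer. No constant below depends on $T$. Lemma \ref{lem:Poisson} with $g=\pm(\nu+f')$ gives
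\begin{equation}\label{e:SM}
\pm S(0,t)=M_t+\psi(z(0))-\psi(z(t)),\qquad|\psi(\zeta)|\le C\log(2+|\zeta|).
\end{equation}

\emph{Step 1: a hitting time.} We have $\langle M\rangle_t=\int_0^t\sigma^2\psi'(z)^2dr\le Ct$, and $\vartheta=\sigma^2\E\psi'(z)^2$ is positive. Lemma \ref{lem:Poisson} applied to $\sigma^2(\psi')^2-\vartheta$ and Chebyshev's inequality show that $\PP(\langle M\rangle_t\le\vartheta t/2)\le C/t$ for $t\ge1$. Write $M_t=B(\langle M\rangle_t)$ with a Brownian motion $B$, and let $\tau=\inf\{t\ge0:M_t=1\}$. By the reflection principle,
\begin{equation}\label{e:tau}
\PP(\tau>t)\le\frac Ct+\PP\Big(\max_{[0,\vartheta t/2]}B<1\Big)\le Ct^{-1/2}\qquad\text{for }t\ge1 .
\end{equation}

\emph{Step 2: change of measure.} The process
\[
X_t=\frac{\mathbf 1_{\{|z(0)|\le1\}}}{\PP(|z(0)|\le1)}\,(1-M_{t\wedge\tau})
\]
is a non-negative martingale with mean one. By \eqref{e:tau},
\begin{equation}\label{e:X2}
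\E X_t^2\le C\big(1+\E[t\wedge\tau]\big)\le C(1+t)^{1/2}.
\end{equation}
Let $d\QQ=X_T\,d\PP$. Under $\QQ$ we have $|z(0)|\le1$ and $\tau>T$ almost surely.

\emph{Step 3: the event is likely under $\QQ$.} Let $\tau_j=\inf\{t\ge2^j:1-M_t\le2^{j/3}\}$. If $X_{\tau_j}>0$, then $\tau>2^j$ and $X_{\tau_j}\le C2^{j/3}$. So optional stopping and \eqref{e:tau} give
\[
\QQ(\tau_j\le T)=\E[X_{\tau_j};\tau_j\le T]\le C2^{j/3}\PP(\tau>2^j)\le C2^{-j/6}.
\]
Fix $j_0$ such that the sum of these bounds over $j\ge j_0$ is at most $\frac14$. With $\QQ$-probability at least $\frac34$ we then have $1-M_t\ge(t/2)^{1/3}$ for $2^{j_0}\le t\le T$. As $M<1$ on $[0,T]$, this implies
\begin{equation}\label{e:Mdown}
M_t\le C-(t/2)^{1/3}\qquad\text{for }0\le t\le T .
\end{equation}

For $0\le k<T$, Cauchy-Schwarz and \eqref{e:X2} give $\E_\QQ Z_k=\E[X_{k+1}Z_k]\le C(1+k)^{1/4}$. Hence $\E_\QQ\sum_{k=0}^{T-1}(1+k)^{-2}Z_k\le C$. By Markov's inequality there is $K'$ such that, with $\QQ$-probability at least $\frac34$,
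\begin{equation}\label{e:zup}
|z(t)|\le K'(1+t)^2\qquad\text{for }0\le t\le T .
\end{equation}
Together, \eqref{e:SM}, \eqref{e:Mdown} and \eqref{e:zup} imply $\pm S(0,t)\le K-t^{1/4}$ on $[0,T]$ for a suitable $K\ge K'$. Thus $\QQ(G^\pm_{K,T})\ge\frac12$, and
\[
\tfrac14\le\QQ(G^\pm_{K,T})^2\le\E X_T^2\cdot\PP(G^\pm_{K,T})\le CT^{1/2}\,\PP(G^\pm_{K,T}).\qedhere
\]
\end{proof}

\subsection{From local to global stability}

Let $\Lambda\le0$ and fix $K$ from Lemma \ref{lem:prob}. For $H>0$ consider the event that a large excursion of $z$ is followed by a stable period of length $T$:
\[
E_{s,T}=\Big\{\int_{s+1}^{s+2}z^2dr\ge H\Big\}\cap\theta_{s+3}^{-1}G^+_{K,T}.
\]

\begin{lemma}\label{lem:trap}
For every $\delta>0$ there are $H$ and $c_\delta>0$ such that for all $s$ and $T$
\[
\PP(E_{s,T}\mid\F_s)\ge c_\delta\,\PP(G^+_{K,T}),
\]
and on $E_{s,T}$ we have, for $0\le t\le T$,
\[
R(s,s+3+t)\le\min\big\{\delta/2,\ (1+t)^Ne^{S(s+3,s+3+t)}\big\}.
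\]
\end{lemma}

\begin{proof}
On $E_{s,T}$, Lemma \ref{lem:global} gives $R(s,s+3)\le\varepsilon:=K_0e^{2C-cH}$. Choose $H$ so large that
\[
\varepsilon\le\min\{\varepsilon_K,e^{-1}\}\qquad\text{and}\qquad
\varepsilon\sup_{t\ge0}(1+t)^Ne^{1+K-t^{1/4}}\le\delta/2 .
\]
The bound on $R$ is then Lemma \ref{lem:local}, applied from time $s+3$ on. For the probability we condition first on $\F_{s+2}$ and then on $\F_s$, and use Lemma \ref{lem:z}(b) both times. This gives the claim with
\[
c_\delta=c_0^2\,\PP\Big(|z(0)|\le1,\ \int_0^1z^2dr\ge H\Big),
\]
which is positive by Lemma \ref{lem:z}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (iii) follows from Proposition \ref{prop:dim}. By \eqref{e:ball}, $R(-t,0)\to0$ implies $\A=\{z\}$. So it remains to prove (i) and (ii).

\emph{Proof of (i).} Take $\delta=1$ in Lemma \ref{lem:trap}. Then $\PP(E_{0,\infty})>0$. By Birkhoff's theorem, the set $J=\{s\in\mathbb Z:\omega\in E_{s,\infty}\}$ almost surely has a positive asymptotic density on each half-line.

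For any fixed $s\ge0$ in $J$, we obtain from \eqref{e:mono}, Lemma \ref{lem:trap} and \eqref{e:Birk}
\[
R(0,t)\le R(s,t)\le e^{\Lambda t+o(t)}.
\]
Next let $s(t)$ be the smallest element of $J\cap[-t,\infty)$. As the density exists and is positive, $s(t)=-t+o(t)$. Hence for large $t$
\[
R(-t,0)\le R(s(t),0)\le(1+t)^Ne^{S(s(t)+3,0)}=e^{\Lambda t+o(t)}.
\]
Finally, \eqref{e:Birk} shows that $S(r,r')=\Lambda(r'-r)+o(t)$ uniformly for $-t\le r\le r'\le t$. Thus $D_0(0,t)$ and $D_0(-t,0)$ are at most $e^{|\Lambda|t+o(t)}$, and Proposition \ref{prop:lower} gives the matching lower bounds.

\emph{Proof of (ii), upper bound.} Let $\delta>0$ be arbitrary and $F_t=\{R(0,t)\ge\delta\}\in\F_t$. By \eqref{e:mono}, $\PP(F_t)=\PP(R(-t,0)\ge\delta)$ is non-increasing in $t$. Fix an integer $n\ge1$. For $1\le k\le n$, on $E_{k,n}$ we have
\[
R(0,j)\le R(k,j)<\delta\qquad\text{for }k+3\le j\le n .
\]
So no $\omega$ belongs to more than three of the events $F_k\cap E_{k,n}$, $k=1,\dots,n$. Lemmas \ref{lem:trap} and \ref{lem:prob} now yield
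\[
3\ge\sum_{k=1}^n\PP(F_k\cap E_{k,n})\ge c\,c_\delta\,n^{-1/2}\sum_{k=1}^n\PP(F_k)\ge c\,c_\delta\,n^{1/2}\,\PP(F_n).
\]
By monotonicity this proves the upper bound for all $t\ge1$. In particular $R(-t,0)\to0$ in probability. Being monotone in $t$, it converges almost surely.

\emph{Lower bound.} By reversibility, $(z(t-r))_{r\in[0,t]}$ and $(z(r))_{r\in[0,t]}$ have the same law. So $D_0(0,t)$ has the law of
\[
\sup_{0\le r\le t}e^{-S(0,r)}+\int_0^t(1+|z(r)|)^pe^{-S(0,r)}dr .
\]
On $G^-_{K,t}$ this is bounded by a constant $C_K$ independent of $t$. With $\delta_0=c_2/C_K$, Proposition \ref{prop:lower} and Lemma \ref{lem:prob} give $\PP(R(0,t)\ge\delta_0)\ge c\,t^{-1/2}$.

\emph{Failure of forward convergence.} Let $\tilde R(s,t)$ be the diameter of $\phi(t-s,\theta_s\omega,L^2_\rho)$ in the uniformly local norm. This set contains $z(t)$, so $R\le\tilde R\le2R$. Moreover, $\tilde R$ satisfies \eqref{e:mono}, and $\tilde R(s,t)$ depends only on the increments of $\beta$ on $[s,t]$. For the events $B_k=\{\tilde R(0,k)\ge\delta_0\}$ and $1\le j<k$ we therefore have
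\[
\PP(B_j\cap B_k)\le\PP\big(B_j\cap\{\tilde R(j,k)\ge\delta_0\}\big)=\PP(B_j)\PP(B_{k-j}).
\]
By the lower bound, $\Sigma_n=\sum_{k\le n}\PP(B_k)$ tends to infinity. The Kochen-Stone lemma \cite{KS} then gives
\[
\PP(B_k\text{ infinitely often})\ge\limsup_{n\to\infty}\frac{\Sigma_n^2}{\sum_{j,k\le n}\PP(B_j\cap B_k)}
\ge\lim_{n\to\infty}\frac{\Sigma_n^2}{\Sigma_n+2\Sigma_n^2}=\frac12 .
\]
The bounded variable $Y=\limsup_{k\to\infty}\tilde R(0,k)$ satisfies $Y\le Y\circ\theta_1$. By ergodicity it is almost surely constant, and so $Y\ge\delta_0$ almost surely.
\end{proof}

\begin{cor}\label{cor:mix}
If $\Lambda\le0$, then the law of the constant function $z$ is the only invariant probability measure of \eqref{e:SPDE} on $L^2_\rho$. For every bounded Lipschitz function $\Phi$ on $L^2_\rho$,
\[
\sup_{u_0\in L^2_\rho}\big|\E\Phi(\phi(t,\cdot,u_0))-\E\Phi(z)\big|\to0\qquad\text{as }t\to\infty .
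\]
\end{cor}

\begin{proof}
The supremum is at most $\mathrm{Lip}(\Phi)\,\E R(-t,0)$, and $R(-t,0)\le K_0$ for $t\ge1$. So it tends to zero by dominated convergence. Integrating in $u_0$ against an invariant measure gives uniqueness.
\end{proof}

\subsection{Fokker-Planck}

The stationary density satisfies $\frac{\sigma^2}2\Pi'=b\Pi$. Integration by parts gives $\E[g(z)b(z)]=-\frac{\sigma^2}2\E g'(z)$ for every polynomial $g$. We take $g(\zeta)=\zeta$ and $g=b$. Since $b'=\nu+f'-q(0)$, we obtain
\begin{equation}\label{e:FP}
\E[z\,b(z)]=-\frac{\sigma^2}2,\qquad\Lambda=q(0)-\frac2{\sigma^2}\E\,b(z)^2 .
\end{equation}

\subsection{Result for Swift-Hohenberg}

Let $L=-(1+\Delta)^2$ and $f(u)=-u^3$, in any dimension. By Theorem \ref{thm:main}, the attractor is a point if and only if $\nu\le3\E z^2$. The following explicit conditions require no smallness of the parameters.

\begin{prop}\label{prop:SH}
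If $\nu\le\frac32\sigma^2$ or $\nu\ge2$, then $\Lambda<0$. If $\nu-\frac23\nu^2\ge\frac32\sigma^2$, then $\Lambda>0$.
\end{prop}

\begin{proof}
Here $q(0)=1$ and $b(\zeta)=(\nu-1)\zeta-\zeta^3$. Write $m_2=\E z^2$, so that $\Lambda=\nu-3m_2$. By \eqref{e:FP} and the strict Cauchy-Schwarz inequality,
\[
\frac{\sigma^4}4<m_2\,\E\,b(z)^2=m_2\,\frac{\sigma^2}2(1-\Lambda).
\]
If $\Lambda\ge0$, this gives $m_2>\sigma^2/2$ and thus $\nu\ge3m_2>\frac32\sigma^2$.

Now let $\nu\ge2$ and $\lambda=\nu-1$. The density $\Pi$ is a smooth decreasing function of $|\zeta^2-\lambda|$. So it is a continuous mixture of the uniform distributions on the sets $\{\alpha_1\le|\zeta|\le\alpha_2\}$, where $\alpha_1^2=(\lambda-r)_+$, $\alpha_2^2=\lambda+r$ and $r>0$. Their second moments are $\frac13(\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2)$, which exceeds $\frac23\lambda$ for $r\ne\lambda$. Hence $\Lambda<\nu-2\lambda=2-\nu\le0$.

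The last hypothesis forces $0<\nu<\frac32$. Suppose that $\Lambda\le0$, that is, $m_2\ge\nu/3$. Then \eqref{e:FP} and $\E z^4>m_2^2$ give
\[
\frac{\sigma^2}2=(1-\nu)m_2+\E z^4>m_2(1-\nu+m_2)\ge\frac\nu3\Big(1-\frac23\nu\Big),
\]
which contradicts the hypothesis.
\end{proof}

So for small $\sigma$, stability is first lost at $\nu=\frac32\sigma^2+\mathcal O(\sigma^4)$. For any $\sigma\le\frac12$ the attractor is a point for $\nu\le\frac32\sigma^2$, infinite dimensional at $\nu=\frac34$, and again a point for $\nu\ge2$. As $\Lambda$ is continuous in $\nu$, the critical case $\Lambda=0$ does occur.

\begin{remark}\label{rem:constant}
For $0<\nu<1$, \eqref{e:FP} gives $\E z^2\le\sigma^2/(2(1-\nu))$. The condition $\nu<\frac34\E z^2$ of \cite{BBY} therefore requires $\nu(1-\nu)<\frac38\sigma^2$. Proposition 6.6 in the arXiv version of \cite{BBY} states the range $\nu<\frac32\sigma^2$ for small $\sigma$. Its proof, however, has $8\sigma_\nu^2$ in the exponent of the density, with $\sigma_\nu=\sigma/(1-\nu)$, where the Fokker-Planck equation gives $2\sigma_\nu^2$. Proposition \ref{prop:SH} shows that the stated range is nevertheless correct, and that it holds for all $\sigma$.
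\end{remark}

Close to bifurcation the same threshold is sharp for mixing. The proof uses an invariant cone, as in the theory of inertial manifolds.

\begin{theorem}\label{thm:mix}
There is an absolute constant $\nu_0>0$ such that for $\nu\le\nu_0$ and all $\sigma>0$, the stochastic Swift-Hohenberg equation has a unique invariant probability measure on $L^2_\rho$ if and only if $\nu\le3\E z^2$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:mix} it suffices to construct a second invariant measure when $\Lambda>0$. In this case $0<\nu\le\nu_0$, and we may assume $\nu_0\le1$. In this proof all constants are absolute, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2((0,2\pi),dx_1/2\pi)$.

Let $e_1=\sqrt2\cos x_1$, and let $v$ solve \eqref{e:RPDE} with $v(0)=\sqrt\nu\,e_1$. By uniqueness, $v$ is an even $2\pi$-periodic function of $x_1$ alone. It satisfies
\[
\partial_tv=Lv+av+Vv,\qquad V=-(3z+v)v .
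\]
Since $3z^2+3zv+v^2\ge\frac16\big((3z+v)^2+v^2\big)$, we have
\[
\frac12\frac d{dt}\|v\|^2\le\nu\|v\|^2-\frac16\|v\|^4-\frac16\|V\|^2 .
\]
Consequently, for all $t\ge0$,
\begin{equation}\label{e:V}
\|v(t)\|^2\le6\nu,\qquad\int_t^{t+1}\!\|V\|^2dr\le54\nu,\qquad
\int_0^t\!\|V\|^2dr\le3\nu+6\nu\int_0^t\!\|v\|^2dr .
\end{equation}

Write $v=\alpha e_1+w$ with $w\perp e_1$. We have $Le_1=0$. Fourier expansion shows that $\mathcal E(w)=-\langle Lw,w\rangle$ satisfies $\mathcal E(w)\ge\|w\|^2$ and $\|w\|_{L^\infty}^2\le C\mathcal E(w)$. Thus $|\alpha'-a\alpha|\le\sqrt2\|V\|\|v\|$ and
\begin{align*}
\frac12\frac d{dt}\|w\|^2&\le a\|w\|^2-\mathcal E(w)+\|V\|\|v\|\|w\|_{L^\infty}\\
&\le\Big(a-\frac12\Big)\|w\|^2+C\|V\|^2\|v\|^2 .
\end{align*}
As long as $\alpha>0$ and $Y=\|w\|^2/\alpha^2\le1$, we have $\|v\|^2\le2\alpha^2$, and therefore
\begin{equation}\label{e:cone}
\begin{gathered}
|(\log\alpha)'-a|\le2\|V\|,\\
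Y'\le-Y+4\|V\|Y+C\|V\|^2\le-\tfrac12Y+C\|V\|^2 .
\end{gathered}
\end{equation}
The first line keeps $\alpha$ away from zero on finite time intervals. The second, with $Y(0)=0$ and \eqref{e:V}, gives $Y\le C\nu\le\frac12$ if $\nu_0$ is small. So \eqref{e:cone} holds for all times.

As $\alpha$ is bounded above, \eqref{e:cone} and \eqref{e:Birk} give $\liminf_{t\to\infty}\frac1t\int_0^t\|V\|\,dr\ge\Lambda/2$. By Jensen's inequality and the last bound in \eqref{e:V}, almost surely
\begin{equation}\label{e:persist}
\liminf_{t\to\infty}\frac1t\int_0^t\alpha^2\,dr\ge\frac{\Lambda^2}{48\nu}.
\end{equation}

The solution $u=z+v$ of \eqref{e:SPDE} has an $\F_0$-measurable initial value, and its laws for $t\ge2$ are tight by Theorem \ref{thm:RA}. By the Krylov-Bogoliubov theorem, their time averages converge along a subsequence to an invariant measure. Now $\alpha$ is the mean of $ue_1$ over $(0,2\pi)^d$. This is a continuous linear functional on $L^2_\rho$ that vanishes on constants. By \eqref{e:persist} and Fatou's lemma, the bounded continuous function $\min\{\alpha^2,6\nu\}$ has a positive integral under the limit measure. So this measure is not the law of $z$.
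\end{proof}

\subsection{A second example}

If the constants lie in the kernel of $L$, there is no threshold at all.

\begin{cor}\label{cor:second}
Suppose that $q(0)=0$, as for $L=-\Delta^2$. Then for all $\nu\in\R$, all $\sigma>0$ and all $f$ as in Assumption \ref{a:main}, the attractor is the single point $z$. It attracts the whole space at the exponential rate $\Lambda=-\frac2{\sigma^2}\E\,b(z)^2<0$.
\end{cor}

\begin{proof}
Combine \eqref{e:FP} with Theorem \ref{thm:main}(i).
\end{proof}

For $L=-\partial_x^4$, $f(u)=-u^3$ and fixed $\nu>0$, the condition $\E z^2>\frac43\nu$ of \cite[Section 6.3]{BBY} fails for small $\sigma$, because $\E z^2\to\nu$. Corollary \ref{cor:second} shows that in this example any noise removes the bifurcation of the attractor altogether.

\subsection{Comments on further examples}

For $f(u)=\alpha u^2-u^3$, Theorem \ref{thm:main} gives the exact condition $\nu+2\alpha\E z\le3\E z^2$. By Corollary \ref{cor:second} it always holds when $L=-\Delta^2$.

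Two questions are not settled here. Outside the range of Theorem \ref{thm:mix}, we do not know whether $\Lambda>0$ always produces a second invariant measure. We also do not treat noise that varies in space, because our proofs use that the linearization at $z$ differs from $L$ only by a scalar function of time.

\end{document}
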